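\documentclass[prd,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lg}{\mathcal{L}}

\begin{document}
\title{Sharp limits on superluminal escape in the gravitational collapse of K-essence matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically when superluminal K-essence signals can leave a trapped region in spherical symmetry, with full backreaction and no choice of slicing. We obtain an exact local criterion that holds for every superluminal Lagrangian $\Lg(X)$. For the Born-Infeld Lagrangian we prove that no signal leaves a trapped region formed from regular untrapped data, and that such regions form only above a sharp mass threshold. For a black hole that is already present we find exactly which trapped spheres can send a signal to infinity, and construct solutions that do so. Finally we show that Cauchy breakdown cannot always be removed by a change of time coordinate: data of arbitrarily small mass can produce a curvature singularity without any trapped sphere.
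\end{abstract}

\maketitle

\section{Introduction}

Scalar fields whose Lagrangian is a non-linear function of the kinetic term entered the study of dark energy under the name K-essence, as a dynamical account of why cosmic acceleration began when it did \cite{dynamic}. That account requires a period in which perturbations of the field outrun light \cite{nogo}. This need not lead to causal paradoxes \cite{superlum}, but it raises the possibility of sending a signal out of a black hole.

For a test field the possibility is real. Babichev, Mukhanov and Vikman \cite{escape} found a stationary flow of a Born-Infeld scalar onto a Schwarzschild black hole whose sonic horizon lies inside the luminal one. Signals also escape while this flow is being established \cite{accretion}. Backreaction was included numerically by Akhoury, Garfinkle and Saotome \cite{MS} in maximal slicing, and by Leonard, Ziprick, Kunstatter and Mann \cite{PG} in Painlev\'e-Gullstrand (P-G) coordinates. Both groups saw a sonic apparent horizon form briefly inside the luminal one and took this as a sign of escape. Both also saw the evolution stop when their slices ceased to be spacelike for sound. Ref.~\cite{PG} gave a necessary condition on the Lagrangian for these effects and left two questions open. Do some initial data give a large region of escape? Would a better time coordinate avoid the Cauchy breakdown?

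Later work has concentrated on the second question, mostly through simulations of polynomial Lagrangians. It has separated a true loss of hyperbolicity from a gauge dependent divergence of the characteristic speeds \cite{BLL,Kdyn,Lara}. A minimum sonic horizon radius was found numerically in a subluminal model \cite{critical}. In a different theory, five-dimensional Einstein-Gauss-Bonnet gravity, a sharp minimum radius for marginal spheres was recently derived from pointwise hyperbolicity conditions \cite{EGB}. To our knowledge neither question of \cite{PG} has been settled for the model in which it was asked.

We answer both by following the Misner-Sharp mass along sound rays. The field gradient that lets sound outrun light also carries energy, and so moves the apparent horizon outwards. The ratio of the two effects can be computed exactly, and the horizon wins beyond a critical radius. For the Born-Infeld model we show that collapse only produces horizons beyond that radius, so nothing leaves the trapped region. Explicit constructions show that our bounds on escape and on the mass are sharp, and that the breakdown can be a curvature singularity.

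\section{Methods}

We set $G=1$ and take the action
\be
I=\int d^4x\,\sqrt{-g}\left(\frac{{}^{(4)}R}{16\pi}+\Lg(X)\right),\qquad X=-\tfrac12\nabla^a\psi\nabla_a\psi .
\ee
The stress tensor is $T_{ab}=\Lg_X\nabla_a\psi\nabla_b\psi+\Lg g_{ab}$, and the field obeys $\nabla_a(\Lg_X\nabla^a\psi)=0$. Up to a conformal factor, its perturbations see the effective metric \cite{superlum}
\be\label{geff}
\tilde g_{ab}=g_{ab}-\beta\,\nabla_a\psi\nabla_b\psi,\qquad
\beta=-\frac{\Lg_{XX}}{\Lg_X+2X\Lg_{XX}},\qquad c_s^2=1+2\beta X,
\ee
where $c_s>0$ is the speed of sound. We assume that $\Lg_X>0$ and $\Lg_X+2X\Lg_{XX}>0$ on the solution, so that the null energy condition holds and $\tilde g$ is Lorentzian. We also assume $\Lg_{XX}<0$, which is the necessary condition of \cite{PG}. Then $\beta>0$ and the sound cone contains the light cone. By a \emph{signal} we mean any future directed causal curve of $\tilde g$, radial or not.

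Write $g=h+r^2d\Omega^2$, with $h$ a two-dimensional metric. Let $\ell$ and $n$ be the outgoing and ingoing future null vectors of $h$, with $h(\ell,n)=-1$. We consider regions in which $n(r)<0$, and normalize $n(r)=-1$. Then
\be
\lambda\equiv\ell(r)=\frac12\left(1-\frac{2m}{r}\right),
\ee
where $m$ is the Misner-Sharp mass. A sphere is untrapped, marginal or trapped according as $\lambda$ is positive, zero or negative. These words always refer to light. Two of the Einstein equations read \cite{Hayward}
\be\label{mass}
\ell(m)=4\pi r^2\,(T_{\ell\ell}+\lambda T_{\ell n}),\qquad
n(m)=-4\pi r^2\,(T_{\ell n}+\lambda T_{nn}).
\ee
With $p=\ell(\psi)$ and $q=n(\psi)$ we have $X=pq$, $T_{\ell\ell}=\Lg_Xp^2$, $T_{nn}=\Lg_Xq^2$ and $T_{\ell n}=X\Lg_X-\Lg$.

The outgoing and ingoing radial sound rays are tangent to
\be\label{rays}
k=\ell-s\,n,\qquad \bar k=n-\bar s\,\ell,\qquad
s=\frac{2\beta p^2}{(1+c_s)^2},\qquad \bar s=\frac{2\beta q^2}{(1+c_s)^2}.
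\ee
Indeed $k(\psi)=2p/(1+c_s)$ by (\ref{geff}), so $h(k,k)=2s=\beta\,k(\psi)^2$, and likewise for $\bar k$. Since $s\bar s=(c_s-1)^2/(c_s+1)^2<1$, both $\ell$ and $n$ are non-negative combinations of $k$ and $\bar k$. These two vectors therefore span the future sound cone. The tangent of any signal projects to a non-zero, non-negative combination of them.

We now introduce two functions of $X$ alone,
\be\label{Theta}
\Theta=X\Lg_X-\Lg+\frac{(1+c_s)^2\Lg_X}{2\beta},\qquad
\Xi=X\Lg_X-\Lg+\frac{(1-c_s)^2\Lg_X}{2\beta}.
\ee
They satisfy
\be\label{order}
\Theta-\Xi=\frac{2c_s\Lg_X}{\beta}>0,\qquad
\Theta-(2X\Lg_X-\Lg)=\frac{(1+c_s)\Lg_X}{\beta}>0 .
\ee
From (\ref{rays}) we find $T_{\ell\ell}+sT_{\ell n}=s\Theta$, $T_{nn}+\bar sT_{\ell n}=\bar s\Theta$ and $T_{\ell n}+sT_{nn}=T_{\ell n}+\bar sT_{\ell\ell}=\Xi$. Substitution in (\ref{mass}) gives the identities on which this paper rests:
\be\label{transport}
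\begin{aligned}
k(r)&=s+\lambda, &\qquad k(m)&=4\pi r^2\,(s\Theta+\lambda\Xi),\\
\bar k(r)&=-(1+\lambda\bar s), &\qquad \bar k(m)&=-4\pi r^2\,(\Xi+\lambda\bar s\Theta).
\end{aligned}
\ee

The condition for escape follows at once. For $y=r-2m=2r\lambda$ we have
\be\label{exit}
k(y)=s\,(1-8\pi r^2\Theta)+\frac{1-8\pi r^2\Xi}{2r}\,y .
\ee
At a marginal sphere with $p\neq0$, the outgoing sound ray thus passes from the trapped to the untrapped side if
\be\label{criterion}
8\pi r^2\,\Theta(X)<1 .
\ee
Conversely, where $8\pi r^2\Theta\geq1$, equation (\ref{exit}) says that $y$ times a positive integrating factor is non-increasing. The same is true on every outgoing light ray, because $\ell(y)=-8\pi r^2T_{\ell\ell}+(1-8\pi r^2T_{\ell n})\,y/2r$. We record this as follows.
\begin{quote}
(P) Along an outgoing light ray, and along any stretch of an outgoing sound ray on which $8\pi r^2\Theta\geq1$, the condition $\lambda<0$ persists to the future and the condition $\lambda\geq0$ persists to the past.
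\end{quote}
Note that at fixed $X$ the size of the ingoing flux drops out of (\ref{criterion}). Property (P) also survives the addition of other matter $\hat T_{ab}$ obeying the dominant energy condition. Such matter adds to (\ref{exit}) only a multiple of $y$ and the term $-8\pi r^2(\hat T_{\ell\ell}+s\hat T_{\ell n})\leq0$.

It remains to specify the initial data. A \emph{collapse solution} is a solution with a regular centre, and with K-essence as its only source, that evolves from a hypersurface $\Sigma$ subject to three conditions.
\begin{enumerate}
\item[(a)] $\Sigma$ runs outwards from the centre with tangent $\xi k-\zeta\bar k$, where $\xi>0$ and $\zeta\geq0$. This covers slices that are spacelike for $\tilde g$, and outgoing sound cones.
\item[(b)] On $\Sigma$ we have $n(r)<0$ and $\lambda>0$.
\item[(c)] The solution lies in the future domain of dependence of $\Sigma$ for $\tilde g$. Thus every signal can be traced back to $\Sigma$, the causal past of each point is compact, and some continuous function $t$ increases strictly along signals.
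\end{enumerate}
By the null energy condition, $r$ is concave in affine parameter along radial light rays. Hence $n(r)<0$ propagates from $\Sigma$ to the whole solution. We write $M=\sup_\Sigma m$ for the total mass. No smallness of the data is assumed.

\section{Results}

Criterion (\ref{criterion}) allows escape only through small marginal spheres. We first show, for a class of Lagrangians, that collapse does not produce them. We then turn to the Born-Infeld Lagrangian, where the bounds become sharp.

\subsection{General Lagrangians}\label{general}

Consider a collapse solution on which, for some constant $\Theta_0>0$,
\be\label{pinch}
\tfrac13\Theta_0<\Theta(X)\leq\Theta_0 .
\ee
We claim that
\be\label{density}
m<\frac{4\pi}{3}\Theta_0\,r^3\qquad\text{on every sphere with }\lambda\geq0 .
\ee
It follows that every marginal sphere has $8\pi r^2\Theta_0>3$, and hence $8\pi r^2\Theta>1$. By (P), \emph{an outgoing sound ray that meets a trapped sphere remains trapped}.

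To prove (\ref{density}), put $w=m-\frac{4\pi}{3}\Theta_0r^3$. From (\ref{transport}),
\be\label{w}
k(w)=-4\pi r^2\left[s(\Theta_0-\Theta)+\lambda(\Theta_0-\Xi)\right],\qquad
\bar k(w)=4\pi r^2\left[(\Theta_0-\Xi)+\lambda\bar s(\Theta_0-\Theta)\right].
\ee
By (\ref{order}) and (\ref{pinch}), $k(w)\leq0$ and $\bar k(w)>0$ wherever $\lambda\geq0$, and the first inequality is strict if $\lambda>0$. So $w$ decreases strictly outwards along $\Sigma$ from its central value of zero, and (\ref{density}) holds on $\Sigma$.

The mean density $3m/4\pi r^3$ extends continuously to a regular centre. There it equals the central energy density $2X\Lg_X-\Lg$, which is less than $\Theta_0$ by (\ref{order}). The set
\be
\mathcal{B}=\left\{\lambda\geq0,\ \ 3m/4\pi r^3\geq\Theta_0\right\}
\ee
is therefore closed, and meets neither $\Sigma$ nor the centre. Suppose that it is not empty. Intersect it with the causal past of one of its points, and let $Q$ minimize $t$ on this compact set. There are three possibilities.
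\begin{enumerate}
\item[(i)] $w(Q)>0$. Move a short way to the past along the outgoing light ray. Then $w>0$ by continuity and $\lambda\geq0$ by (P).
\item[(ii)] $w(Q)=0$ and $\lambda(Q)>0$. Move a short way to the past along the outgoing sound ray. Then $\lambda>0$ by continuity, and $w\geq0$ because $k(w)\leq0$.
\item[(iii)] $w(Q)=0$ and $\lambda(Q)=0$. Then $8\pi r^2\Theta_0=3$ at $Q$, so $8\pi r^2\Theta>1$ nearby. Move a short way to the past along the outgoing sound ray. Then $\lambda\geq0$ by (P), and again $w\geq0$.
\end{enumerate}
Each case gives a point of $\mathcal{B}$ in the past of $Q$. This contradiction proves (\ref{density}).

If $\Lg(0)=0$ then $\Theta(0)=-2\Lg_X^2/\Lg_{XX}>0$. Condition (\ref{pinch}) therefore holds for every such Lagrangian as long as $X$ stays in a fixed interval about zero, however large the individual components of $\nabla\psi$ may be. For example, $\Lg=X-X^2/\mu$ with $\mu>0$ gives
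\be
\Theta=\frac{\mu}{12}\left[1+4x+x^2+2\sqrt{x(2+x)^3/3}\right],\qquad x=1-\frac{6X}{\mu}>0 .
\ee
This increases from about $0.54\mu$ at $x=1/2$ to about $1.54\mu$ at $x=3/2$, so (\ref{pinch}) holds when $|X|\leq\mu/12$. With no restriction on $X$ we still have $\Theta>\mu/12$, and an outgoing ray can leave the trapped region only where $r^2<3/(2\pi\mu)$.

\subsection{Born-Infeld Lagrangian}

The superluminal model of \cite{escape,accretion,MS,PG} is
\be\label{BI}
\Lg_1=\alpha^2\left[\sqrt{1+2X/\alpha^2}-1\right].
\ee
Here $\beta=1/\alpha^2$, $\Lg_X=1/c_s$ and $X\Lg_X-\Lg=-\alpha^2(c_s-1)^2/2c_s$. Equation (\ref{Theta}) reduces to
\be
\Theta=2\alpha^2,\qquad \Xi=0 .
\ee
Thus (\ref{pinch}) holds on every solution, with $\Theta_0=2\alpha^2$, and criterion (\ref{criterion}) becomes
\be
r<r_c\equiv\frac{1}{\sqrt{16\pi\alpha^2}} .
\ee
For every value of $\alpha$ we have the following results.
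\begin{enumerate}
\item In any solution, a signal from a trapped sphere of radius $r_0$ and mass $m_0$ can leave the trapped region only if
\be\label{window}
r_0<r_c\qquad\text{and}\qquad m_0<\frac{r_c}{3}+\frac{r_0^3}{6r_c^2}.
\ee
It first leaves at a radius no larger than $r_c$.
\item Conversely, let $0<r_0<2m_0$ satisfy (\ref{window}). There is a smooth solution in which a pulse falls onto a Schwarzschild black hole of mass $m_0$, and a sound ray runs from $r=r_0$ in the Schwarzschild region to $r=\infty$. The speed $c_s$ can be kept arbitrarily close to $1$ throughout.
\item In a collapse solution every marginal sphere has $r>\sqrt3\,r_c$. Every signal from a trapped sphere remains trapped, at $r<2M$.
\item A collapse solution contains trapped spheres only if $M>M_*\equiv\sqrt3\,r_c/2$. For every $M>M_*$ there is one that does.
\end{enumerate}

To derive the first, note that $w=m-r^3/6r_c^2$, and that (\ref{transport}) and (\ref{w}) become
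\be\label{BItransport}
k(m)=\frac{r^2s}{2r_c^2},\qquad \bar k(m)=-\frac{r^2\lambda\bar s}{2r_c^2},\qquad
k(w)=-\frac{r^2\lambda}{2r_c^2},\qquad \bar k(w)=\frac{r^2}{2r_c^2}.
\ee
In the trapped region, then, $m$ is non-decreasing and $w$ is strictly increasing along every signal. Let a signal from $(r_0,m_0)$ first reach a marginal sphere at radius $r_1$. Then $r_1\geq2m_0>r_0$. With $F(r)=r/2-r^3/6r_c^2$, we have $w>F(r)$ on trapped spheres and $w=F(r)$ on marginal ones, so
\be
F(r_0)<m_0-\frac{r_0^3}{6r_c^2}<F(r_1).
\ee
The function $F$ has its maximum $r_c/3$ at $r_c$ and decreases thereafter. This gives both inequalities in (\ref{window}). Applying the first of them to points of the signal that approach the exit gives $r_1\leq r_c$.

The lower bound in result 3 is (\ref{density}) on a marginal sphere. Since $\sqrt3\,r_c>r_c$, result 1 then forbids any exit. Now take a trapped sphere and follow the ingoing light ray to the past. The radius increases, and we meet a marginal sphere $Q$ before reaching $\Sigma$. From $Q$ follow the ingoing sound ray back to $\Sigma$. This ray contains no trapped sphere, since otherwise a signal would have left the trapped region. Hence $\bar k(m)\leq0$ along it, and
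\be
\sqrt3\,r_c<r(Q)=2m(Q)\leq2M .
\ee
This completes result 3 and the first half of result 4. Equations (\ref{BItransport}) also show that $m$ is non-decreasing outwards on $\Sigma$, so that $M$ is the mass at infinity.

The existence statements in results 2 and 4 are proved in appendix A. The mechanism is that $w$ is nearly constant on an outgoing sound ray as it crosses a thin ingoing pulse. A pulse of energy $E$ therefore increases $4\pi r^3/3$ along the ray by nearly $E/2\alpha^2$, while it increases $2m$ by nearly $2E$. For $m_0\leq r_c/3$, condition (\ref{window}) holds at every interior radius, so signals can be recovered from arbitrarily close to the singularity. This agrees with the test field results \cite{escape,accretion}, since neglecting backreaction amounts to taking $r_c\to\infty$.

Result 3 changes the interpretation of the collapse simulations. The data of \cite{PG} have vanishing field momentum on a P-G slice, so that $c_s^2=1-\psi'^2/\alpha^2$. Positivity of this quantity is exactly the condition that the slice be spacelike for $\tilde g$. Initially untrapped data of this kind therefore satisfy (a) and (b), whatever their profile. Between the two apparent horizons seen in \cite{MS,PG} a sound ray does move to larger $r$, but the luminal horizon moves outwards faster. Ref.~\cite{PG} also reports that the sonic event horizon enters the trapped region, by an amount too small to see in its figures. Neighbouring rays would then escape from trapped spheres, so this cannot be a property of an exact solution.

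\subsection{Cauchy breakdown}

On a slice that is spacelike for $g$, let $\psi_\perp$ and $\psi'$ be the derivatives of $\psi$ along the unit normal and the unit radial tangent. For $\Lg_1$ the slice becomes null for $\tilde g$ when $|\psi'|=\alpha$, and at that moment $c_s=|\psi_\perp|/\alpha$. Unless $\psi_\perp$ vanishes there too, the effective metric is still regular. A failure of one slicing thus says little about the solution, as is now well understood \cite{Kdyn,Lara}. There is nevertheless an obstruction that no slicing avoids.
\begin{enumerate}
\item[5.] For every $\epsilon>0$ there is a smooth collapse solution of (\ref{BI}), with $M<\epsilon\,r_c$ and with $|c_s-1|<\epsilon$ on $\Sigma$, that has the following properties. It contains no trapped or marginal sphere. The Ricci scalar diverges, at a non-zero radius, along a timelike curve of finite length. Every outgoing sound ray that meets this curve reaches $r=\infty$.
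\end{enumerate}
The proof is in appendix A. We show there that $c_s$ tends to $0$ or $\infty$, and the trace of the Einstein equations gives
\be\label{Ricci}
{}^{(4)}R=8\pi\alpha^2\left(4-3c_s-\frac{1}{c_s}\right)\to-\infty .
\ee
Because this is a scalar, no time coordinate continues the solution smoothly through that event. Divergences of the pressure at finite scale factor are known in homogeneous Born-Infeld cosmologies \cite{brake}. Here the singularity arises from an isolated pulse.

\section{Conclusions}

We have sharpened the necessary condition $\Lg_{XX}<0$ for superluminal escape to the exact criterion (\ref{criterion}). For the Born-Infeld model both questions raised in \cite{PG} have negative answers. No regular untrapped data lead to escape from the trapped region, and no time coordinate prevents breakdown for all data.

Escape is possible from a black hole that is already present, precisely in the range (\ref{window}). Such a black hole has mass below $r_c/2$, whereas K-essence alone needs a mass above $\sqrt3\,r_c/2$ to form one. Unlike the bound of \cite{EGB}, this threshold does not come from a pointwise hyperbolicity condition, since the solutions of result 2 are hyperbolic and contain smaller marginal spheres. It is a consequence of evolution from a regular centre. The length $r_c$ is $1/\sqrt6$ of the Hubble radius of a flat universe of density $\alpha^2$. If $\alpha^2$ is of the order of the dark energy density, this field on its own cannot form a black hole of astrophysical size in a well-posed spherical evolution.

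These results have limits. They assume a spherical background, and those on collapse say nothing about the region beyond a Cauchy horizon. They concern trapped spheres, and do not forbid sound from crossing the luminal event horizon where that horizon lies in the untrapped region. Our pulses contain high frequencies, so the constructions treat (\ref{BI}) as an exact classical theory. Finally, we do not know whether escape can occur in collapse when $\Theta$ varies by more than the factor of three allowed in (\ref{pinch}).

\section*{Appendix A}

Here we construct the solutions needed for results 2, 4 and 5. We scale lengths so that $r_c=1$, which means $16\pi\alpha^2=1$. We use the sound rays as coordinate lines, as is classical for the flat two-dimensional Born-Infeld equation \cite{BC,ERS}. In that setting a displacement of rays proportional to the energy crossed is also well known \cite{BC,DFG}. The use of thin and of rapidly oscillating pulses is borrowed from \cite{Christodoulou} and \cite{Isaacson} respectively.

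\subsection*{The equations in sonic null coordinates}

Let $r>0$, $m$, $a$, $b$, $A$ and $B$ be functions of $(u,v)$, and set
\be
\lambda=\frac12-\frac mr,\qquad \kappa=\frac{m}{2r^2},\qquad P=Ab-\lambda aB,\qquad D_\pm=aA\pm bB .
\ee
With subscripts denoting derivatives, consider the system
\be\label{system}
\begin{aligned}
a_u&=\left(\kappa-\frac r4\right)aB^2-\frac{BP}{r}, &\qquad A_v&=\kappa a^2A-\frac{bP}{r},\\
b_u&=-\left(\kappa-\frac r4\right)bB^2+\frac{AP}{r}, &\qquad B_v&=-\kappa a^2B+\frac{aP}{r},\\
r_u&=-A^2-\lambda B^2, &\qquad m_u&=-\tfrac12r^2\lambda B^2,
\end{aligned}
\ee
together with the constraints
\be\label{constraints}
r_v=b^2+\lambda a^2,\qquad m_v=\tfrac12r^2b^2 .
\ee
Direct substitution, using $d\lambda=2\kappa\,dr-dm/r$, gives
\begin{align}
&(a^2)_u+(B^2)_v=-\tfrac12ra^2B^2,\label{i1}\\
&(b^2)_u+(A^2)_v=2\kappa D_+D_-+\tfrac12rb^2B^2,\label{i2}\\
&a^2\lambda_u+B^2\lambda_v=-2\kappa D_+D_-+\tfrac12rB^2(\lambda a^2-b^2),\label{i3}\\
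&(rb)_u=-\lambda aAB+\left(\tfrac14r^2-\lambda-r\kappa\right)bB^2,\qquad (rB)_v=aAb+(b^2-r\kappa a^2)B,\label{i4}\\
&(ab)_u=(AB)_v=D_-P/r,\qquad r_u\,ab+r_v\,AB=-D_-P .\label{i5}
\end{align}
Equations (\ref{i1})--(\ref{i3}) give $(b^2+\lambda a^2)_u+(A^2+\lambda B^2)_v=0$, and (\ref{i4}) gives $(r^2b^2)_u+(r^2\lambda B^2)_v=0$. These are the integrability conditions for $r$ and $m$. If only (\ref{system}) is assumed, the same computation shows that the two residuals of (\ref{constraints}) obey a homogeneous linear system in $u$. The constraints therefore hold everywhere if they hold on $u=0$.

Where $a,A>0$ and $|bB|<aA$, these functions define a solution of the field equations. To see this, put
\be
\theta=a^2dv-B^2du,\qquad h=-2\lambda\,\theta^2+2\,\theta\,dr,\qquad d\psi=\sqrt2\,\alpha\,(AB\,du+ab\,dv).
\ee
The last form is closed by (\ref{i5}). Define $\ell$ and $n$ by $\partial_v=a^2\ell-b^2n$ and $\partial_u=A^2n-B^2\ell$, which is possible because $D_+D_->0$. Then $\theta(\ell)=1$, $\theta(n)=0$, $\ell(r)=\lambda$ and $n(r)=-1$, so this is the null frame of section II. We find
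\be\label{cs}
p=\frac{\sqrt2\,\alpha Ab}{D_-},\qquad q=\frac{\sqrt2\,\alpha aB}{D_-},\qquad
c_s=\frac{aA+bB}{aA-bB},\qquad s=\frac{b^2}{a^2},\qquad \bar s=\frac{B^2}{A^2}.
\ee
Hence $\partial_v=a^2k$ and $\partial_u=A^2\bar k$, and $u+v$ is a time function for both metrics. The equations for $m_u$ and $m_v$ are those in (\ref{BItransport}), and so are equivalent to (\ref{mass}).

Locally $\theta=e^\omega dV$, which puts $h$ in ingoing Bondi form. The third radial Einstein equation is then $\partial_r\omega=4\pi rT_{nn}$, or $d\theta=4\pi rT_{nn}\,dr\wedge\theta$. This is (\ref{i1}), because $T_{nn}=2\alpha^2a^2B^2/(D_+D_-)$ and $dr\wedge\theta=-D_+D_-\,du\wedge dv$. Next, the metric $\gamma=h-d\psi^2/\alpha^2$ satisfies $\sqrt{-\gamma}\,\gamma^{ab}\partial_b\psi=\sqrt{-h}\,\Lg_Xh^{ab}\partial_b\psi$. The scalar equation is therefore $(r^2\psi_v)_u+(r^2\psi_u)_v=0$, which follows from (\ref{i5}). The angular Einstein equation then follows from the Bianchi identity, since $dr\neq0$.

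The system (\ref{system}) is semilinear and is regular for $r>0$, whether or not $|bB|<aA$. Its data are $(a,b,r,m)$ on $u=0$ and $(A,B)$ on $v=0$. We use two standard consequences of Picard iteration and Gronwall's inequality for such characteristic problems \cite{CH}. First, smooth data have a unique smooth solution, which continues as long as the unknowns stay bounded and $r$ stays away from zero. Second, if a solution exists on a closed rectangle, then uniformly close data and parameters give a uniformly close solution on the same rectangle.

\subsection*{Thin pulses}

Choose $m_0\geq0$ and a smooth function $f(v)$ with compact support in $(0,1)$, and put $M=m_0+\frac12\int_0^1f^2dv$. Choose $r_0>0$ and $R>\max(r_0,2M)$, and put $U=(R^3-r_0^3)/3$. For small $\delta>0$ we prescribe
\be\label{data}
a=\delta,\quad b=\frac fr\quad\text{on }u=0,\ v\geq0;\qquad\quad
A=(R^3-3u)^{-1/3},\quad B=0\quad\text{on }v=0,\ 0\leq u\leq U .
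\ee
On $u=0$ we obtain $r$ and $m$ from (\ref{constraints}), starting from $r=R$ and $m=m_0$. This ray is untrapped, reaches $r=\infty$, and has $m=M$ for $v\geq1$.

Near $v=0$ we have $b=B=0$, so the solution is Schwarzschild with mass $m_0$, and we continue it to $v<0$ as such. The sphere $(U,0)$ has radius $r_0$. If $m_0=0$ the region $v\leq0$ is flat and includes a regular centre. We then obtain a collapse solution whose initial surface $\Sigma$ is the cone $u=0$.

Write $a=\delta\hat a$ and $B=\delta\hat B$. The system and its data now depend smoothly on $\delta$, down to $\delta=0$. At $\delta=0$ we have $P=Ab$, and the solution is
\be\label{limit}
r^3=R^3-3u+3\int_0^vf^2,\qquad m=m_0+\frac12\int_0^vf^2,\qquad A=\frac1r,\qquad b=\frac fr,
\ee
with $\hat a$ and $\hat B$ determined by the linear problem
\be\label{linear}
\hat a_u=-\frac{f}{r^3}\hat B,\qquad \hat B_v=\frac{f}{r^3}\hat a,\qquad \hat a(0,v)=1,\qquad \hat B(u,0)=0 .
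\ee
This solution exists on the whole rectangle $[0,U]\times[0,1]$, with $r\geq r_0$. So for small $\delta$ the solution of (\ref{system}) exists there too, and it converges uniformly to (\ref{limit}) and (\ref{linear}). In the limit, the condition $|bB|<aA$ becomes $|f\hat B|<\hat a$.

\subsection*{Continuation to infinity}

Let $0<U'\leq U$ be such that (\ref{limit}) gives $r(U',1)>2M$. We show that for small $\delta$ the solution exists for all $0\leq u\leq U'$ and $v\geq1$. In this strip it has $a,A,\lambda>0$ and $bB/aA=O(\delta^2)$, and $r\to\infty$ on each outgoing ray.

Replace $v$ by $\tau=\delta^2(v-1)$ and $(a,b)$ by $(a,b)/\delta$, which leaves (\ref{system}) and (\ref{constraints}) unchanged. Put $Y=rB$ and $Z=r^2b$. On $u=0$ we now have $a=1$, $Z=0$ and $m=M$. On $\tau=0$ we have $Y=O(\delta)$, $A$ lies between positive constants, and $r\geq r_2$ for some $r_2>2M$. The $u$ equations then give $Z=O(\delta)$ and $a=1+O(\delta^2)$ on that line. Here and below, constants are independent of $\delta$ and $T$.

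Fix $r_3$ with $2M<r_3<r_2$, and suppose that for $0\leq\tau\leq T$
\be\label{boot}
\tfrac12\leq a\leq2,\qquad r\geq r_3,\qquad |Y|,|Z|\leq\sqrt\delta .
\ee
Then $m_u=-\lambda Y^2/2$ gives $m=M+O(\delta)$, so $\lambda$ lies between positive constants. Since $r_\tau\geq\lambda/4$, we get $r\geq r_2+\tau/C$. The equation $A_\tau=O(r^{-2})A+O(\delta r^{-4})$ then keeps $A$ between positive constants. Equations (\ref{i4}) and (\ref{system}) now give
\be
|Z_u|\leq C(|Y|+|Z|),\qquad |Y_\tau|\leq\frac{C(|Y|+|Z|)}{(1+\tau)^2},\qquad |a_u|\leq C(Y^2+Z^2).
\ee
The first inequality bounds $\sup_u|Z|$ by a constant times $\sup_u|Y|$ at each $\tau$. The second, with Gronwall's inequality, then gives $Y,Z=O(\delta)$. The third gives $a=1+O(\delta^2)$. For small $\delta$ every bound in (\ref{boot}) is strictly improved, so the solution and these estimates extend to all $\tau$.

\subsection*{Escape and trapping}

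Take $f=C_Nf_0(v)\cos Nv$, where $f_0\not\equiv0$ is fixed and $C_N$ is chosen to give a prescribed $M>m_0$. As $N\to\infty$, the function $f$ stays bounded and $\int_0^vf=O(1/N)$. In (\ref{limit}) we have $r\geq r_0$, and $r_v=f^2/r^2$ is bounded. An integration by parts therefore gives $J\equiv\int_0^vfr^{-3}dv'=O(1/N)$ uniformly on the rectangle. From (\ref{linear}),
\be
\hat B(u,v)=J(u,v)-\int_0^v\!dv'\int_0^u\!du'\,\frac{f(v')^2\,\hat B(u',v')}{r(u,v')^3\,r(u',v')^3}.
\ee
The kernel is bounded independently of $N$, so iteration gives $\hat B=O(1/N)$, and then $\hat a=1+O(1/N)$. We fix $N$ large and afterwards take $\delta$ small. Then $a,A>0$ and $|bB|/aA$ is as small as we please on the rectangle. By (\ref{cs}) we have a solution of the field equations with $c_s$ close to $1$. As $\delta\to0$, the far corner of the rectangle has
\be\label{corner}
m(U,1)\to M,\qquad r(U,1)^3\to r_0^3+6(M-m_0).
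\ee

For result 2, let $(r_0,m_0)$ satisfy (\ref{window}). Then $m_0<1/2$, and we choose $M=1/2$. The limit of $r(U,1)^3$ is $3+r_0^3-6m_0$, which exceeds $(2M)^3=1$ precisely because $m_0<1/3+r_0^3/6$. We may therefore take $U'=U$ above, and the ray $u=U$ runs from $r=r_0$ to infinity.

For result 4, take $m_0=0$ and $M>\sqrt3/2$, so that $6M<8M^3$. Choose $r_0$ with $r_0^3+6M<8M^3$. By (\ref{corner}) the sphere $(U,1)$ is trapped. The flat region, the rectangle and an exterior strip $u\leq U'$ together form the required collapse solution.

\subsection*{A curvature singularity}

For result 5, take $m_0=0$, $r_0=1$ and any $M$ with $0<M\leq1/6$. Choose $f\geq0$ and put
\be
K=\max_v\ f(v)\int_0^vf .
\ee
At fixed $M$ we can make $K$ as large as we like, by following a fixed bump with a tall narrow one. We set $R=K/3$. On $u=0$, equation (\ref{linear}) gives $0\leq f\hat B/\hat a\leq K/R^3=3/R^2$. So for large $K$ and small $\delta$, the speed $c_s$ is as close to $1$ on $\Sigma$ as we wish.

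Suppose that the solution of (\ref{linear}) obeyed $|f\hat B|\leq\hat a$ on the whole rectangle. Then $\hat a\geq0$, so $\hat B\geq0$ and $\hat a\leq1$. Also $\hat a_u\geq-\hat a/r^3=\hat a\,r_u/r$, which gives $\hat a\geq r(u,v)/r(0,v)$. Since $r(U,v)^3\leq2$ and $r(0,v)^3\leq2R^3$, we obtain
\be
\hat B(U,v)\geq\int_0^v\frac{f\,dv'}{r(U,v')^2\,r(0,v')}\geq\frac{1}{2R}\int_0^vf .
\ee
At the value of $v$ that defines $K$, this gives $f\hat B\geq3/2>\hat a$, a contradiction. Hence $|f\hat B|>\hat a$ somewhere, and for small $\delta$ we have $|bB|>aA$ at the same point.

Fix such a $\delta$. Let $u_*>0$ be the least $u$ for which $|bB|\geq aA$ at some point $(u,v_*)$ of the rectangle. For $u<u_*$ we have $aA>|bB|$, so $a$ and $A$ remain positive by continuity. Since $r>2M$ throughout (\ref{limit}), the region $u<u_*$ is a collapse solution with $\lambda>0$, and all its outgoing sound rays reach infinity.

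In the part of the rectangle with $u<u_*$ we have $|BP|\leq a(A^2+|\lambda|B^2)$, so $|a_u|\leq Ca$ and $a$ is bounded away from zero. So is $A$, which is close to $1/r$. Therefore $|bB|=aA>0$ at $(u_*,v_*)$. Exactly one of $D_\pm$ vanishes there, and $c_s$ tends to $0$ or $\infty$ as that point is approached.

Finally, the vector field
\be
D_+D_-\,(\ell+n)=(a^2+b^2)\,\partial_u+(A^2+B^2)\,\partial_v
\ee
is smooth on the rectangle and has a positive $u$ component at $(u_*,v_*)$. For $u<u_*$ it is timelike, with bounded norm. Its integral curve into $(u_*,v_*)$ is thus a timelike curve of finite length on which (\ref{Ricci}) diverges. This proves result 5.

\end{document}
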